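\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\dbar}{\bar\partial}

\begin{document}

\title[Generically semi-ample tangent bundles]
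{On compact K\"ahler manifolds with \\ generically semi-ample tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a rationally connected manifold has big anti-canonical bundle whenever
its symmetric tensors have no non-trivial common zero on a general cotangent space.
This settles the effective case of a problem of Hosono, Iwai, and Matsumura on pseudo-effective tangent bundles.
We deduce it from a structure theorem for normal projective varieties with arbitrary singularities:
under the same condition on tensors, a finite quasi-\'etale cover is a homogeneous fiber bundle
over an abelian variety, and its fiber has big anti-canonical divisor.
\end{abstract}

\section{Introduction}\label{Sec1}

The structure theorem of Demailly--Peternell--Schneider \cite{DPS94} for a compact K\"ahler manifold with nef tangent bundle,
like its differential-geometric predecessors \cite{HSW81, Mok88}, has two halves:
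the manifold fibers smoothly over a finite \'etale quotient of a torus, and the fibers are Fano.
For pseudo-effective tangent bundles, the first half is now known, with rationally connected fibers.
It is due to Hosono--Iwai--Matsumura \cite{HIM22} in the projective case and to Matsumura--Qing \cite{MQ25} in the K\"ahler case
(see \cite{MZ26a, MZ26b} for klt varieties).
The fibers need no longer be Fano, and the expected form of the second half is the following problem:
\begin{quote}
\textit{If $X$ is a rationally connected manifold with pseudo-effective tangent bundle, is $-K_X$ big?}
\end{quote}
It was posed in \cite[Problem 3.13]{HIM22} and appears again in \cite[Problems 4.4, 4.5]{Mat22} and \cite[Problem 1.3 (2)]{MZ26a}.
Besides the nef case, the closest result is that of Fu--Zhang \cite[Theorem 1.2]{FZ13},
which gives a positive answer when global vector fields generate $T_X$ at a general point.

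In this paper, we solve the problem when the positivity of $T_X$ comes from global symmetric tensors of any degree.
We call $T_X$ \textit{generically semi-ample} if the sections of $\Sym^m T_X$ ($m>0$),
viewed as functions on the cotangent bundle, have no common zero on $T_x^*X\setminus\{0\}$ for some point $x$.
For a projective manifold, this says that the stable base locus of $\cO_{\PP(T_X)}(1)$ does not dominate $X$,
while pseudo-effectivity says the same of the non-nef locus.

\begin{theo}\label{thm-main}
Let $X$ be a compact K\"ahler manifold with generically semi-ample tangent bundle.
Then there is a fibration $\phi\colon X\to Y$ such that$:$
\begin{itemize}
\item[(1)] The fibration $\phi$ is locally trivial.
\item[(2)] There is a finite \'etale cover $T\to Y$ by a torus, and $\Aut^0(X\times_YT)$ acts transitively on $T$.
\item[(3)] The fiber $F$ is rationally connected, and $T_F$ is generically semi-ample.
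\item[(4)] The anti-canonical bundle $-K_F$ is big.
\end{itemize}
\end{theo}

Properties (1)--(3) follow quickly from \cite{MQ25}; the new point is (4).
We obtain it from the next theorem, which needs no assumption on the singularities, not even that $K_X$ be $\QQ$-Cartier.

\begin{theo}\label{thm-normal}
Let $X$ be a normal projective variety with generically semi-ample tangent sheaf.
Then there are a finite quasi-\'etale Galois cover $X_1\to X$ and a fibration $\alpha\colon X_1\to A$
onto an abelian variety $($possibly a point$)$ such that$:$
\begin{itemize}
\item[(1)] The group $\Aut^0(X_1)$ acts transitively on $A$. In particular, $\alpha$ is locally trivial.
\item[(2)] The fiber $F$ of $\alpha$ has big anti-canonical divisor.
\end{itemize}
\end{theo}

\begin{rem}\label{rem-main}
(a) The hypothesis holds for almost homogeneous manifolds, but also for many manifolds with no vector field at all.
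Examples are smooth intersections of two quadrics of dimension at least two \cite{BEHLV24}, and moduli spaces of stable bundles
of coprime rank and degree and fixed determinant on a curve of genus at least two.
For the latter, the tensors are the components of the Hitchin map \cite{Hit87},
and they have no non-trivial common zero at a very stable bundle \cite{Lau88}.

(b) The hypothesis is strictly stronger than pseudo-effectivity.
For instance, the ruled surface $\PP(\cO\oplus\cO(p))$ over an elliptic curve has pseudo-effective tangent bundle,
but violates Theorem \ref{thm-main} (2) (see \cite[Section 4]{Mat22}).
We do not solve the above problem for general pseudo-effective tangent bundles,
nor for general positively curved singular Hermitian metrics.

(c) The cover in Theorem \ref{thm-normal} cannot be omitted, even for rationally connected klt varieties.
This is shown by the rational surface $(E\times E)/\mu_3$, where $E$ is the Fermat cubic and $\mu_3$ acts by scalars.
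\end{rem}

\begin{cor}\label{cor-main}
For a compact K\"ahler manifold $X$ with generically semi-ample tangent bundle, the following are equivalent$:$
\begin{center}
$(a)$ $X$ is rationally connected$;$\quad $(b)$ $\pi_1(X)$ is finite$;$\quad $(c)$ $-K_X$ is big.
\end{center}
If they hold, then $\Aut(X)$ is a linear algebraic group,
and a general fiber of any fibration $X\to Z$ is rationally connected.
\end{cor}

Let us describe the proof of Theorem \ref{thm-normal}.
The Chern number inequalities used in \cite{DPS94} are not available here, and neither is the group action used in \cite{FZ13}.
What we keep from \cite{FZ13} is the idea that the fibers of the anti-canonical map should be parallelizable on an open set.
Putting the tensors in normal form, we find a rational frame of the tangent bundle on a ramified cover of $X$,
which is bounded along a general fiber $V$ of the Iitaka fibration of $-K_X$ (Lemma \ref{lemm-frame}).
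Similar uses of invariant theory occur for semi-ample bundles \cite{Fuj92} and for holomorphic geometric structures \cite{Dum01}.

The vector fields of this frame may have poles on $V$, so we cannot integrate them.
Their boundedness is nevertheless enough to show that the Albanese variety of $V$ does not vary (Theorem \ref{thm-const}).
It also lets us run the classical argument with Hamiltonian potentials of Lichnerowicz and Matsushima (see \cite{Mats71}),
which shows that the Albanese variety accounts for the whole failure of bigness (Theorem \ref{thm-big}).
In this way we obtain holomorphic $1$-forms on a ramified cover of $X$, and the main difficulty is to remove the ramification.
For divisors that are vertical for the Iitaka fibration, we do this by a computation with Puiseux series (Theorem \ref{thm-vert}).
For the remaining divisors, we use the flows of bounded vector fields.

\subsection{Notation and Conventions}\label{subsec-notation}

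We work over $\CC$. A \textit{fibration} is a proper surjective morphism of normal spaces with connected fibers,
and local triviality refers to the analytic topology.
A finite cover of normal varieties is \textit{quasi-\'etale} if it is \'etale in codimension one.
A Weil divisor is \textit{big} if the sections of some multiple define a generically finite rational map.

Let $X$ be a normal projective variety or a compact K\"ahler manifold, of dimension $n$.
A \textit{tensor} on $X$ means an element $s\in H^0(X_\reg,\Sym^mT_X)$ with $m>0$.
For a covector $\eta$, we write $s(\eta)$ for the value of $s$, and we define the tangent vector $s'(\eta)$ by
\[
\xi\bigl(s'(\eta)\bigr)=\frac{d}{d\lambda}\Big|_{\lambda=0}s(\eta+\lambda\xi)\qquad\text{for all covectors }\xi.
\]
In the definition of generic semi-ampleness, the point $x$ is taken in $X_\reg$.
If this property holds, then taking powers and general linear combinations gives tensors $s_1,\dots,s_n$
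of a common degree $d$ without common zero on $T^*_xX\setminus\{0\}$.
Their resultant is a non-zero section of $-d^nK_X$, so the same holds at a general point.

A generically semi-ample $T_X$ is pseudo-effective in the sense of \cite{MQ25}.
Indeed, the polynomial ring $\CC[T_x^*X]$ is generated over $\CC[s_1,\dots,s_n]$ in degrees at most $n(d-1)$.
Hence every $\Sym^mT_X$ receives a generically surjective morphism from a direct sum of copies of
the bundles $\Sym^jT_X$ with $j\le n(d-1)$.
Fixed smooth metrics on these finitely many bundles induce singular metrics on $\Sym^mT_X$
whose curvature is bounded below independently of $m$.

\section{Proof of the main results}\label{Sec2}

The following observation produces vector fields from tensors and $1$-forms.

\begin{lemm}\label{lemm-split}
Let $E$ be a vector bundle on a connected complex manifold $M$.
Let $s_1,\dots,s_n\in H^0(M,\Sym^dE)$ have no common zero on $E^*_x\setminus\{0\}$ for all $x$ in a dense subset.
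Let $\eta_1,\dots,\eta_q$ be a basis of a subspace $\cV\subset H^0(M,E^*)$ such that $s_l(\eta)$ is constant
for all $l$ and all $\eta\in\cV$.
Then there are $\CC$-linear combinations $w_1,\dots,w_q$ of the sections $s_l'(\eta)\in H^0(M,E)$, $\eta\in\cV$,
such that $\eta_i(w_j)=\delta_{ij}$.
\end{lemm}
\begin{proof}
The homogeneous polynomial map $(s_1,\dots,s_n)\colon\cV\to\CC^n$ vanishes only at the origin.
It is therefore finite, and an immersion at a general $\eta$.
For such $\eta$, the linear forms $\xi\mapsto\xi(s_l'(\eta))$ span $\cV^*$.
\end{proof}

Until the end of the proof of Theorem \ref{thm-normal}, let $X\subset\PP^N$ be a normal projective variety of dimension $n$
with generically semi-ample tangent sheaf, let $K=\CC(X)$, and fix $s_1,\dots,s_n$ as in Subsection \ref{subsec-notation}.

We call a prime divisor on $X$ \textit{small} if it is a component of a member of $|-mK_X|$ for some $m>0$.
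Let $K_0\subset K$ be the ring of functions having only small poles.
If $0\ne f\in K_0$, then $f\sigma$ is regular for some non-zero $\sigma\in H^0(X,-mK_X)$, so the zeros of $f$ are small as well.
Thus $K_0$ is the field of ratios of pluri-anti-canonical sections.
It is algebraically closed in $K$ because the local rings of $X$ are integrally closed.
In particular, $-K_X$ is big if and only if $K_0=K$, and in that case Theorem \ref{thm-normal} holds with $X_1=X$ and $A$ a point.
We therefore put $r=\operatorname{tr.deg}_\CC K_0$ and assume $k:=n-r>0$.

Let $X'\to X$ be the normalization of $X$ in a finite Galois extension $K'$ of $K$.
A prime divisor $D\subset X'$ is called small if its image is small.
Taking symmetric functions of conjugates shows that the functions on $X'$ with only small poles
form the algebraic closure $K_0'$ of $K_0$ in $K'$.
We call $D$ \textit{horizontal} if $\ord_D$ is trivial on $K_0$ (equivalently, on $K'_0$), and \textit{vertical} otherwise.
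Every vertical divisor is small.

\begin{lemm}\label{lemm-frame}
There are a finite Galois cover $\pi\colon X'\to X$ and rational vector fields $v_1,\dots,v_n$ on $X'$ such that$:$
\begin{itemize}
\item[(1)] At the generic point of each non-small prime divisor, $\pi$ is unramified and $v_1,\dots,v_n$ is a frame of $T_{X'}$.
\end{itemize}
Property $(1)$ persists if we adjoin to $K'$ a finite Galois extension of $K_0$.
It has the following consequences, where $\fa:=\bigoplus_iK_0'v_i$$:$
\begin{itemize}
\item[(2)] We have $[\fa,\fa]\subset\fa$ and $\fa(K_0')\subset K'_0$.
Every tensor on $X$ is a polynomial in the $v_i$ with coefficients in $K_0'$.
A rational differential form on $X'$ with only small poles takes values in $K_0'$ on $\fa$.
\item[(3)] Let $\cO$ be a valuation ring of $K'$ containing $K_0'$, with center $x\in X$.
Then $v(\cO_{X,x})\subset\cO$ for all $v\in\fa$.
\end{itemize}
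\end{lemm}
\begin{proof}
Let $\mathcal U\subset(\Sym^d\CC^n)^{n}$ be the affine open set of tuples with non-zero resultant.
A tuple $\sigma\in\mathcal U$ defines a finite self-map of affine space, so its stabilizer in $\GL_n$ is finite.
Hence all orbits are closed, and the geometric fibers of $\mathcal U\to\mathcal U/\!/\GL_n$ are single orbits.
An invariant function on $\mathcal U$, evaluated on $(s_1,\dots,s_n)$, gives a function on $X_\reg$
that is regular off the zeros of the resultant, and thus an element of $K_0$.
So $(s_1,\dots,s_n)$ defines a $K_0$-point of $\mathcal U/\!/\GL_n$.
Choose $\sigma\in\mathcal U(\overline{K_0})$ above it.
Then there is a basis $v_1,\dots,v_n$ of $T_X\otimes\overline K$ with $s_l=\sigma_l(v_1,\dots,v_n)$ for all $l$.

Let $D\subset X$ be a non-small prime divisor, and let $\cO^{sh}\subset\overline K$ be the strict henselization
of $\cO_{X,D}$ attached to any extension of $\ord_D$.
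It contains $K_0$, and hence $\overline{K_0}$ by Hensel's lemma.
In a local frame of $T_X$ at $D$, the tuple $(s_l)$ is an $\cO^{sh}$-point of $\mathcal U$.
It lies on the closed orbit $\GL_n\cdot\sigma$, because its generic point does.
The orbit map $\GL_n\to\GL_n\cdot\sigma$ is finite \'etale, so every $\overline K$-lift of this point lies in $\GL_n(\cO^{sh})$.
Thus $(v_i)$ is a basis of $T_X\otimes\cO^{sh}$.
This proves (1) for the Galois closure $K'$ of the field of definition of the $v_i$.
It also proves the assertion on extensions of $K_0$.

By (1), the coefficients with respect to $(v_i)$ of a rational tensor field of any type with only small poles
have only small poles. This gives (2).
For (3), let $f\in\cO_{X,x}$. By normality, $s_l(df)\in\cO_{X,x}$.
By (2), the $s_l(df)$ are forms in $v_1(f),\dots,v_n(f)$ with coefficients in $K_0'$ and non-zero resultant.
Hence each $v_i(f)$ is integral over $K_0'[s_1(df),\dots,s_n(df)]\subset\cO$.
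\end{proof}

Fix such a cover, with Galois group $G$, and a smooth projective model $W$ of $K_0'$.
Let $\widehat X$ be the normalization of the graph of $X'\dashrightarrow W$; the morphism $\widehat X\to X\times W$ is finite.
Take a resolution $\widetilde X\to\widehat X$ that is an isomorphism over $\widehat X_\reg$, and write
\[
\mu\colon\widetilde X\to X\subset\PP^N,\qquad \psi\colon\widetilde X\to W,\qquad \omega:=\mu^*\omega_{\rm FS},
\]
where $\omega_{\rm FS}\in c_1(\cO(1))$ is the Fubini--Study form. The morphism $\psi$ is a fibration.

The $K'_0$-linear map $\fa\to\operatorname{Der}_\CC(K_0')$ is surjective, since it becomes so after tensoring with $K'$.
Changing the basis of $\fa$, we may assume that $v_1,\dots,v_k$ span its kernel.
Let $B\subset\widetilde X$ be the reduced divisor along which $(v_i)$ fails to be a frame of $T_{\widetilde X}$.
Each component of $B$ is $\mu$-exceptional or small.

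Let $V$ be a very general fiber of $\psi$, and put $U=V\setminus B$.
The restrictions of $v_1,\dots,v_k$ to $V$ form a frame of $T_U$,
and their $\CC$-span $\fg$ is a Lie algebra by Lemma \ref{lemm-frame} (2).
We will use the following three facts.
\begin{itemize}
\item[(i)] \textit{A rational function on $V$ that is regular on $U$ is constant.}
Indeed, a section of $mB$ on the generic fiber of $\psi$ is a function on $X'$ with only small poles, so it lies in $K'_0$.
Hence $h^0(V,mB|_V)=1$ for all $m\ge0$.
\item[(ii)] \textit{For $v\in\fg$, the section $d\mu(v)$ of $\mu^*T_{\PP^N}|_V$ is holomorphic on all of $V$.}
This follows from Lemma \ref{lemm-frame} (3), applied to the components of $B$ that dominate $W$.
In particular, $\iota_v\omega$ extends to a smooth $\dbar$-closed $(0,1)$-form on $V$.
\item[(iii)] \textit{The map $\mu|_V$ is generically finite onto its image.}
Thus $\int_V\omega^k>0$, and $\int_V\beta\wedge\bar\beta\wedge\omega^{k-1}\neq0$ for every non-zero holomorphic $1$-form $\beta$ on $V$.
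\end{itemize}
By (i), the function $\eta(v)$ is constant for $\eta\in H^0(V,\Omega_V)$ and $v\in\fg$.
So linearly independent holomorphic $1$-forms are independent at every point of $U$, and the Albanese map of $V$ is surjective.

\begin{theo}\label{thm-const}
The monodromy of $\psi$ on $H^1(V,\mathbb Z)$ is finite.
\end{theo}
\begin{proof}
We first prove a local statement.
Let $D\subset\widehat X$ be a prime divisor dominating $W$, with local ring $\cO$, and let $\Lambda=\bigoplus_i\cO v_i$. We claim that
\begin{equation}\label{eq-lattice}
\Lambda\subset T_{\widehat X,D}\qquad\text{or}\qquad\Lambda\supset T_{\widehat X,D}.
\end{equation}
As $\widehat X\to X\times W$ is finite, there are $y_1,\dots,y_{n-1}\in\cO$, each pulled back from a local regular function on $X$ or on $W$,
whose residues form a transcendence basis of $\CC(D)$.
If $z$ is a uniformizer, then $dz,dy_1,\dots,dy_{n-1}$ is a basis of $\Omega_{\widehat X,D}$.
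By Lemma \ref{lemm-frame}, we have $v(y_j)\in\cO$ for all $v\in\fa$.

Suppose that the first inclusion fails.
Let $e\ge1$ be the largest pole order of the $v_i(z)$, and let $v$ be one of the $v_i$ attaining it. Then
\[
\Lambda\subset\Lambda':=\cO z^{-e}\partial_z\oplus\textstyle\bigoplus_j\cO\partial_{y_j}.
\]
The $n$-form dual to $v_1\wedge\dots\wedge v_n$ is therefore $\theta=z^mu\,dz\wedge dy$, with $u$ a unit and $m\geq e$.
By Lemma \ref{lemm-frame} (2), the form
\[
d(\iota_v\theta)=\Bigl(\partial_z\bigl(z^mu\,v(z)\bigr)+\sum_j\partial_{y_j}\bigl(z^mu\,v(y_j)\bigr)\Bigr)dz\wedge dy
\]
lies in $K_0'\theta$, so it has order at least $m$.
The sum over $j$ also has order at least $m$. If $m\ne e$, the first term has order exactly $m-e-1$, which is impossible.
Hence $m=e$ and $\Lambda=\Lambda'$, which proves \eqref{eq-lattice}.

We now show that the period map of $H^1(V)$ has zero differential.
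The images of $v_{k+1},\dots,v_n$ form a basis of the tangent space of $W$ at $\psi(V)$.
Let $v$ be one of these fields, let $v^\infty$ be a smooth section of $T_{\widetilde X}|_V$ with the same image,
and let $\eta\in H^0(V,\Omega_V)$.
The differential of the period map is the cup product with the Kodaira--Spencer class \cite{Gri68},
so it sends $\eta$ to the class of $\eta(\dbar v^\infty)$ in $H^1(V,\cO_V)$. On $U$, we have
\[
\eta(\dbar v^\infty)=\dbar f,\qquad\text{where } f:=\eta(v^\infty-v).
\]

Let $D$ be a component of $B$ that dominates $W$ and is not contracted in $\widehat X$.
Choose a rational vector field $v^0$, regular at the generic point of $D$, that agrees with $v$ on $K_0'$.
By \eqref{eq-lattice}, either $v^0-v$ is regular along $D$, or it is an $\cO$-linear combination of $v_1,\dots,v_k$.
Since the $\eta(v_i)$ with $i\le k$ are constant, the function $\eta(v^0-v)$ is holomorphic at the general points of $D\cap V$ in both cases.
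Hence $f$ is smooth there.

Consequently, $f$ is smooth outside the inverse image of a subset of codimension at least two
in the fiber of $\widehat X\to W$. This fiber is finite over its image in $X$.
So $f$ is smooth along the smooth curve $C\subset V$ cut out by $k-1$ general hyperplanes of $\PP^N$.
Represent the class of $\eta(\dbar v^\infty)$ by $\bar\beta$, with $\beta$ holomorphic. Then $\bar\beta|_C$ is $\dbar$-exact, and
\[
\int_V\beta\wedge\bar\beta\wedge\omega^{k-1}=\int_C\beta\wedge\bar\beta=0.
\]
By (iii), we get $\beta=0$.
Thus the period map is constant. The monodromy then preserves both the lattice and the positive definite Hodge metric, so it is finite.
\end{proof}

\begin{theo}\label{thm-big}
Let $\Phi$ be a connected component of a general fiber of the Albanese map of $V$. Then $B|_\Phi$ is big.
\end{theo}
\begin{proof}
Let $\fh\subset\fg$ be the subspace annihilated by all holomorphic $1$-forms on $V$.
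It is a subalgebra because these forms are closed and constant on $\fg$. Any basis of $\fh$ is a frame of $T_{\Phi\cap U}$.
For a $(1,0)$-form $\xi$ and $v\in\fg$, contracting $\xi\wedge\omega^k=0$ with $v$ gives
\begin{equation}\label{eq-contract}
\xi(v)\,\omega^k=k\,\xi\wedge\iota_v\omega\wedge\omega^{k-1}\quad\text{on }U.
\end{equation}
If $\xi$ is smooth on $V$, then so is the right-hand side, by (ii).

Let $v\in\fh$, and represent the Dolbeault class of $\iota_v\omega$ by $\bar\beta$, with $\beta$ holomorphic.
Integrating \eqref{eq-contract} with $\xi=\beta$ and using (iii), we get $\beta=0$.
Hence there is a unique smooth function $P_v$ on $V$, depending linearly on $v$, with
\[
\dbar P_v=\iota_v\omega,\qquad\int_VP_v\,\omega^k=0.
\]
For $v,v'\in\fh$, consider the function $c:=v(P_{v'})-v'(P_v)-P_{[v,v']}$ on $U$.
Since $\omega$ is closed of type $(1,1)$, Cartan's formula gives
$\dbar c=L_v\iota_{v'}\omega-L_{v'}\iota_v\omega-\iota_{[v,v']}\omega=0$.
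The function $c$ has polynomial growth along $B$, so it is rational, and it is constant by (i).
By \eqref{eq-contract} and Stokes' theorem,
\[
\int_Uv(P_{v'})\,\omega^k=k\int_V\partial P_{v'}\wedge\dbar P_v\wedge\omega^{k-1}
=-k\int_VP_{v'}\,\partial\dbar P_v\wedge\omega^{k-1},
\]
and the last integral is symmetric in $v$ and $v'$. Therefore $c\int_V\omega^k=0$, that is, $c=0$.

Let $u_j$ be a basis of $\fh$ and $\theta_j$ the dual coframe on $\Phi\cap U$, and put $\gamma=\sum_jP_{u_j}\theta_j$.
The equality $c=0$ says that $\partial\gamma=0$, while $\dbar\gamma=\sum_j\iota_{u_j}\omega\wedge\theta_j=-\omega$.
Thus $\omega$ is exact on $\Phi\cap U$, and its class on $\Phi$ is a linear combination of the classes of the components of $B\cap\Phi$.
This class is nef and big by (iii), so $B|_\Phi$ is big.
\end{proof}

Adjoining to $K'$ a finite extension of $K_0$ amounts, birationally, to a finite base change of $\psi$.
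By Lemma \ref{lemm-frame} and Theorem \ref{thm-const}, we may thus assume that the monodromy on $H^1(V,\mathbb Z)$ is trivial.
The global invariant cycle theorem \cite[Th\'eor\`eme 4.1.1]{Del71} then shows that
$H^1(\widetilde X,\QQ)\to H^1(V,\QQ)$ is surjective.

The group $G$ acts on the Hodge structure $H^1(\widetilde X,\QQ)$, which is a birational invariant.
The $(1,0)$-part of the kernel of the restriction to $V$ consists of the holomorphic forms in $K'\cdot dK_0'$, so this kernel is $G$-stable.
By semisimplicity and averaging, it has a $G$-stable complementary Hodge substructure.
This complement defines an abelian variety $A$, unique up to isogeny, and a morphism $\alpha\colon\widetilde X\to A$. Put
\[
\cV:=\alpha^*H^0(A,\Omega_A),\qquad q:=\dim A.
\]
Then $\cV$ is $G$-stable and $\cV\cap(K'\cdot dK_0')=0$.
The map $\alpha|_V$ is the Albanese map followed by an isogeny, so it is surjective.

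The \textit{inertia group} of a prime divisor $D\subset X'$ is the cyclic subgroup of $G$ fixing $D$ pointwise.
We say that a $1$-form \textit{vanishes on $D$} if its pull-back to a dense smooth open subset of $D$ is zero.
If the inertia group acts non-trivially on $\cV$, then any eigenvector with non-trivial eigenvalue vanishes on $D$.

\begin{theo}\label{thm-vert}
The inertia group of every vertical prime divisor of $X'$ acts trivially on $\cV$.
\end{theo}
\begin{proof}
Let $D\subset X'$ be vertical, and suppose that some $0\ne\eta_0\in\cV$ vanishes on $D$.
We claim that every tensor $s$ on $X$ satisfies
\begin{equation}\label{eq-orders}
\ord_Ds(\eta)\ge0\ \text{ for all }\eta\in\cV,\qquad\text{and}\qquad\ord_Ds(\eta_0)>0.
\end{equation}

Choose $0\neq t\in K_0$ with $\ord_Dt>0$.
By Abhyankar's inequality, the residue field of $K_0$ has transcendence degree at most $r-1$,
and $\CC(D)$ has transcendence degree at most $k$ over it. Since $\dim D=n-1$, both bounds are attained.
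So we can choose $x_1,\dots,x_{r-1}\in K_0$ and $y_1,\dots,y_k\in K$, regular along $\pi(D)$,
whose residues form a transcendence basis of $\CC(D)$.
Then $(t,x)$ and $(t,x,y)$ are transcendence bases of $K_0'$ and $K'$.

Let $L_0\subset L$ be the algebraic closures of $\CC(x)\subset\CC(x,y)$,
and let $\FF_0\subset\FF$ be the fields of Puiseux series in $t$ over $L_0$ and $L$. We normalize the order by $\ord t=1$.
Completing at $D$ embeds $K'$ in $\FF$, and the derivations $t\partial_t,\partial_{x_i},\partial_{y_j}$ act termwise.
The common kernel of the $\partial_{y_j}$ is $\FF_0$; in particular, $K_0'\subset\FF_0$.
Let $M$ be the module spanned by the $dx_i$ and $dy_j$ over the valuation ring of $\FF$.
These forms are regular on $X$ along $\pi(D)$, so $s|_M$ is a polynomial whose coefficients have non-negative order.

Write $\eta\in\cV$ as
\[
\eta=a(\eta)\frac{dt}{t}+\sum_ib_i(\eta)\,dx_i+\sum_jc_j(\eta)\,dy_j.
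\]
Since $\eta$ is regular along $D$, the coefficient $a(\eta)$ has positive order, and the others have non-negative order.
Let $a,b_i,c_j$ be the coefficients of $\eta_0$. They all have positive order, because $\eta_0$ vanishes on $D$.
Some $c_j$ is non-zero, because $\eta_0\notin K'\cdot dK_0'$. Put $\delta=\min_j\ord c_j>0$.
As $\eta_0$ is closed,
\[
\partial_{y_j}a=t\partial_tc_j,\qquad\partial_{y_j}b_i=\partial_{x_i}c_j.
\]
Hence the sums $a^0$ and $b_i^0$ of the terms of order less than $\delta$ in $a$ and $b_i$ belong to $\FF_0$.
Since $\delta\neq0$, some $t\partial_tc_j$ has order exactly $\delta$.
So $\varphi:=t^{-\delta}(a-a^0)$ has order zero, and its residue $\bar\varphi\in L$ is transcendental over $L_0$. Put
\[
\zeta:=t^{-\delta}\Bigl(\eta_0-a^0\frac{dt}t-\sum_ib_i^0\,dx_i\Bigr),\qquad\text{so that}\quad\zeta-\varphi\frac{dt}t\in M.
\]

Consider the homogeneous polynomial
\[
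Q(\eta,\lambda,\nu,\tau):=s\Bigl(\eta+\sum_i\lambda_i\,dx_i+\nu\zeta+\tau\frac{dt}t\Bigr)
\]
in the variables $(\eta,\lambda,\nu,\tau)\in\cV\times\CC^{r-1}\times\CC\times\CC$.
The forms $\eta$, $dx_i$, and $dt/t$ have only small poles. By Lemma \ref{lemm-frame} (2), the coefficients of $Q$ therefore lie in $\FF_0$.
The substitution $\tau=-\nu\varphi-a(\eta)$ moves the argument of $s$ into $M$,
and so it yields a polynomial whose coefficients have non-negative order.

Suppose that the least order of a coefficient of $Q$ were negative, and let $\bar Q\ne0$ be the corresponding leading part,
a polynomial over $L_0$. Since $a(\eta)$ has positive order, we would get
$\bar Q(\eta,\lambda,\nu,-\nu\bar\varphi)=0$ identically, contrary to the transcendence of $\bar\varphi$.
So all coefficients of $Q$ have non-negative order. Now
\[
s(\eta)=Q(\eta,0,0,0),\qquad s(\eta_0)=Q(0,b^0,t^\delta,a^0),
\]
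and $b^0_i$, $t^\delta$, $a^0$ have positive order. This proves \eqref{eq-orders}.

We deduce that $s(\eta)$ is constant for every $\eta\in\cV$.
It belongs to $K_0'$, so it has no horizontal pole.
Let $D$ be vertical. If its inertia group acts trivially on $\cV$, then $\eta$ is regular and invariant under inertia.
It is then a regular section of $\pi^*\Omega_X$ along $D$, and $s(\eta)$ has no pole there.
Otherwise, $s(\eta)$ has no pole along $D$ by \eqref{eq-orders}. Since $X'$ is normal and projective, $s(\eta)$ is constant.

Finally, suppose that the inertia group of some vertical $D$ acts non-trivially, and take $0\ne\eta_0\in\cV$ vanishing on $D$.
By \eqref{eq-orders}, the constants $s_1(\eta_0),\dots,s_n(\eta_0)$ are all zero. This contradicts the choice of the $s_l$.
\end{proof}

With these preparations, we can prove the structure theorem for normal varieties.

\begin{proof}[Proof of Theorem \ref{thm-normal}]
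Let $G_0\subset G$ be the kernel of the action on $\cV$, and let $\pi_1\colon X_1:=X'/G_0\to X$ be the induced Galois cover.
Let $R\subset X_1$ be the union of its ramification divisors.
The components of $R$ are small by Lemma \ref{lemm-frame} (1) and horizontal by Theorem \ref{thm-vert}.
Take a resolution $\widetilde X_1\to X_1$.
Since $H^1(\widetilde X_1,\QQ)=H^1(\widetilde X,\QQ)^{G_0}$, we may change $A$ by an isogeny
so that $\alpha$ comes from a morphism $\widetilde X_1\to A$, again denoted by $\alpha$.

\smallskip
\textit{Step 1: Bounded vector fields.}
Let $\eta_1,\dots,\eta_{q'}$ be a basis of $H^0(\widetilde X_1,\Omega_{\widetilde X_1})$ whose first $q$ members span $\cV$.
Let $\eta$ be any holomorphic $1$-form on $\widetilde X_1$.
By Lemma \ref{lemm-frame} (2), we have $s_l(\eta)\in K_0'$ and $s_l'(\eta)\in\fa$.
Both are regular along every prime divisor of $X_1$ not contained in $R$.
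As the components of $R$ are horizontal, the function $s_l(\eta)$ has no pole at all, and is constant.
For the same reason, Lemma \ref{lemm-frame} (3) shows that $d\pi_1(s_l'(\eta))$ has no pole.

Apply Lemma \ref{lemm-split} on a dense open subset of $X_1$, and use the normality of $X_1$.
We obtain rational vector fields $w_1,\dots,w_{q'}$ on $X_1$, regular on $X_1\setminus R$, such that
\begin{equation}\label{eq-w}
\eta_i(w_j)=\delta_{ij},\qquad d\pi_1(w_j)\in H^0(X_1,\pi_1^*T_{\PP^N}).
\end{equation}

\smallskip
\textit{Step 2: The map $\alpha$ is a morphism on $X_1$.}
Denote again by $\omega$ the pull-back of $\omega_{\rm FS}$ to $\widetilde X_1$.
By \eqref{eq-w}, the $\iota_{w_j}\omega$ are smooth $\dbar$-closed $(0,1)$-forms on $\widetilde X_1$,
and they restrict to zero on every curve contracted in $X_1$. As in \eqref{eq-contract},
\[
n\int_{\widetilde X_1}\eta_i\wedge\iota_{w_j}\omega\wedge\omega^{n-1}=\delta_{ij}\int_{\widetilde X_1}\omega^n,
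\]
so their classes form a basis of $H^1(\widetilde X_1,\cO)$.
By conjugation, all holomorphic $1$-forms vanish on the contracted curves.
Thus $\alpha$ is constant on the fibers of $\widetilde X_1\to X_1$, and it descends to a surjective morphism $\alpha\colon X_1\to A$.
Let $X_1\xrightarrow{\ b\ }Z\to A$ be its Stein factorization.

\smallskip
\textit{Step 3: The image in $A$ of any prime divisor $D\subset X_1$ has codimension at most one.}
Let $(\cO,\mathfrak m)$ be the local ring of $D$, with uniformizer $z$.
Choose $y_1,\dots,y_{n-1}\in\cO_{X,\pi_1(D)}$ whose residues form a transcendence basis of $\CC(D)$.
Suppose that the codimension is at least two.
Then there is a direct summand of rank two in $\cO^q$ such that $\xi=\sum_{i\le q}g_i\eta_i$ vanishes on $D$ for all $(g_i)$ in it.
This summand contains a vector $(g_i)\notin\mathfrak m\cO^q$ for which the $dz$-coefficient of $\xi$ is zero.
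For this vector, $\xi\in\sum_l\mathfrak m\,dy_l$.
But $w_j(y_l)\in\cO$ by \eqref{eq-w}, so $g_j=\xi(w_j)\in\mathfrak m$ for all $j\le q$, a contradiction.

The group $G/G_0$ acts faithfully on $\cV$, so on each component of $R$ some non-zero form in $\cV$ vanishes.
Hence $\Sigma:=\alpha(R)$ is a proper closed subset of $A$, and $\Delta:=b(R)$ is a (possibly empty) divisor on $Z$.

\smallskip
\textit{Step 4: Every prime divisor of $X_1$ mapping into $\Delta$ is contained in $R$.}
Let $D$ be a component of $R$, and let $p\in b(D)$ be a general point.
By Step 3, it suffices to show that $b^{-1}(p)\subset R$.
Near $p$, the variety $Z$ is smooth and the fibers of $b$ have dimension $n-q$, so $b$ is open there.
Choose a smooth path $c\colon[0,1]\to Z$ with $c(1)=p$, such that the image of $c([0,1))$ in $A$ avoids $\Sigma$
and $F_0:=b^{-1}(c(0))$ is normal and irreducible.

The fields $w_1,\dots,w_q$ lift a basis of the translation fields of $A$, and they are holomorphic over $A\setminus\Sigma$.
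Using them to lift the velocity of the path, and using the properness of $\alpha$, we obtain biholomorphic maps
\[
\Psi_\tau\colon F_0\to b^{-1}(c(\tau))\qquad(0\le\tau<1).
\]
The sections $d\pi_1(w_j)$ are bounded on the compact space $X_1$.
Therefore $\pi_1\circ\Psi_\tau$ converges uniformly, as $\tau\to1$, to a holomorphic map $\Psi\colon F_0\to X$.
By openness, every point of $b^{-1}(p)$ is a limit of points of $b^{-1}(c(\tau))$, so $\pi_1(b^{-1}(p))\subset\Psi(F_0)$.
The set $\Psi(F_0)$ is irreducible of dimension at most $n-q$, and it contains $\pi_1(D\cap b^{-1}(p))$, which has dimension $n-q$.
Thus $\Psi(F_0)\subset\pi_1(D)$. Since $\pi_1$ is Galois, we obtain $b^{-1}(p)\subset\pi_1^{-1}(\pi_1(D))\subset R$.

\smallskip
\textit{Step 5: The cover $\pi_1$ is quasi-\'etale.}
By \eqref{eq-w}, the form $\eta_1\wedge\dots\wedge\eta_q$ has no divisor of zeros outside $R$.
Hence the ramification divisor of $Z\to A$, which is a canonical divisor of $Z$, is supported in $\Delta$.

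Suppose that $R\neq\emptyset$. Then there is a non-constant rational function $g$ on $Z$ with poles only along $\Delta$.
Indeed, if $Z\to A$ is \'etale, then $Z$ is an abelian variety and a multiple of the non-zero effective divisor $\Delta$ moves.
Otherwise we have $\kappa(Z)>0$, because a normal variety of Kodaira dimension zero that is finite and surjective over an abelian variety
is \'etale over it \cite{KV80}. In that case a multiple of the ramification divisor moves.

By Step 4, the function $b^*g$ has poles only along $R$, so it belongs to $K_0'$ and is constant on $V$.
This is absurd, since $V$ dominates $A$, and hence $Z$.
Therefore $R=\emptyset$. By the purity of the branch locus, $Z\to A$ is \'etale, and we replace $A$ with $Z$.
The fields $w_1,\dots,w_q$ are now global vector fields on $X_1$ lifting the translation fields, which proves (1).

\smallskip
\textit{Step 6: Bigness on the fiber.}
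By Theorem \ref{thm-big}, the divisor $B$ is big on the generic fiber of the surjective morphism
$(\psi,\alpha)\colon\widetilde X\to W\times A$.
Choose non-empty affine open sets $W^\circ\subset W$ and $A^\circ\subset A$.
For some $m$, there are $k-q$ sections of $\cO(mB)$ over the inverse image of $W^\circ\times A^\circ$
that are algebraically independent over $\CC(W\times A)$ as rational functions.
Adding a transcendence basis of $K_0'$, we get $n-q$ functions on $X'$, algebraically independent over $\CC(A)$,
each of whose poles is small or does not dominate $A$.

The elementary symmetric functions of their $G_0$-conjugates are functions on $X_1$ with the same kind of poles,
and they generate a field of transcendence degree $n-q$ over $\CC(A)$.
As $\pi_1$ is quasi-\'etale, all the small poles that occur lie in one member $\Theta$ of some $|-m'K_{X_1}|$.
Restricting these functions to a general fiber $F$ shows that $\Theta|_F\sim-m'K_F$ is big. This proves (2).
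\end{proof}

It remains to derive the statements on K\"ahler manifolds.

\begin{proof}[Proof of Theorem \ref{thm-main}]
The bundle $T_X$ is pseudo-effective by Subsection \ref{subsec-notation}.
By \cite[Theorem 1.1]{MQ25}, there is a smooth fibration $\phi\colon X\to Y$ with rationally connected very general fiber,
where $Y$ has a finite \'etale cover by a torus $T$.
Put $X_1=X\times_YT$; its tangent bundle is again generically semi-ample.
Since $X_1$ is compact, Lemma \ref{lemm-split} applies to the $1$-forms pulled back from $T$.
It gives vector fields on $X_1$ lifting the translation fields of $T$, and their flows give (1) and (2).
They also give a splitting $T_{X_1}=T_{X_1/T}\oplus\cO_{X_1}^{\oplus\dim T}$.
Projecting the tensors to the first summand and restricting them to a general fiber proves (3).

The rationally connected manifold $F$ is projective and simply connected.
By the purity of the branch locus, it has no non-trivial quasi-\'etale cover.
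It also has no non-constant morphism to an abelian variety.
Theorem \ref{thm-normal}, applied to $F$, therefore gives (4).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
We first note that, if a compact K\"ahler manifold has big anti-canonical bundle, then its automorphism group is linear algebraic.
Indeed, the manifold is projective and this group has finitely many components (see \cite[Subsection 2.1]{FZ13}).
Moreover, the group acts faithfully on the projective space attached to a birational pluri-anti-canonical system.

If $Y$ is a point in Theorem \ref{thm-main}, then (a), (b), and (c) all hold.
If $\dim Y>0$, then $\pi_1(X)$ is infinite, so (a) and (b) fail.
Condition (c) fails as well: otherwise $\Aut^0(X\times_YT)$ would be linear, and could not act transitively on $T$.

Finally, assume (c), and let $F$ be a general fiber of a fibration $X\to Z$.
Its conormal bundle is trivial, so Lemma \ref{lemm-split}, applied to $T_X|_F$, shows that $T_F$ is a direct summand of $T_X|_F$.
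Hence $T_F$ is generically semi-ample. Since $-K_F=-K_X|_F$ is big, the implication from (c) to (a) shows that $F$ is rationally connected.
\end{proof}

\end{document}
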